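\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\sten}{\widehat{\otimes}_{\pi_s,N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}

\title[Uniform SSD of tensor products of $L_p$-spaces]{On the uniform strong subdifferentiability of (symmetric) tensor products of $L_p$-spaces}
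\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the exponents $1<p_1,\dots,p_N<\infty$ for which the norm of $L_{p_1}\pten\cdots\pten L_{p_N}$ is uniformly strongly subdifferentiable on the elementary tensors or, equivalently, for which $N$-linear forms have the Bishop-Phelps-Bollob\'as point property. The answer consists of one condition on pairs of exponents and one on triples. For the $N$-fold power of $L_p$, the property always holds if $N=2$, and for $N\geq 3$ it holds exactly when $p<3$. Complex symmetric tensor products obey the same rule, whereas real symmetric tensor products have the property for every $p$ and every $N$. In particular, we answer two questions of Dantas, Kim, Lee and Mazzitelli on bilinear forms on $\ell_p\times\ell_q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to decide, for Lebesgue spaces, when a multilinear form or a homogeneous polynomial which almost attains its norm at a point can be slightly perturbed so as to attain it at that very point, with estimates that do not depend on the point. This is the \emph{Bishop-Phelps-Bollob\'as point property} of Dantas, Kim and Lee \cite{DKL}. For functionals it is the same as uniform smoothness. For forms of higher degree, Dantas, Jung, Mazzitelli and Rodr\'iguez \cite{DJMR} identified it with a differentiability property: the uniform strong subdifferentiability of the projective norm on the set of elementary tensors.

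Examples have been scarce. The bilinear case on Hilbert spaces is in \cite{DKL}. In \cite[Theorem~4.5]{DJMR} the property is obtained in all degrees for micro-transitive norms, by moving the norming point with an isometry close to the identity, and Hilbert spaces are the only examples given there. This method is not available for $\ell_p$, $p\neq2$, whose norm is not even transitive. In \cite[Remark~2.9]{DKLM} it is asked whether bilinear forms on $\ell_p\times\ell_q$ have the point property for $2<p,q<\infty$, and whether its local version, in which the estimates may depend on the point, fails for some $1<p,q<\infty$. Positive results for the local version have been derived from Kadec-Klee properties of the dual space in \cite{DKLM,RZ,DR}. That approach proves strong subdifferentiability at every tensor, which is known to fail for $\ell_p\pten\ell_q$ when $1/p+1/q\geq1$ \cite[Corollary~2.8]{DKLM}. Moreover, the relevant Kadec-Klee property breaks down for real polynomials and in degree three \cite{DR}.

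Theorems~\ref{A} and \ref{B} below solve the uniform problem for $L_p$-spaces, for all exponents, all degrees and both scalar fields. The answer is not the one suggested by reflexivity. For instance, the triple projective power of $\ell_{3/2}$ contains $\ell_1$ and has the property, while that of $\ell_{100}$ is reflexive and fails it.

In Section~\ref{positive} we replace isometries by a comparison of the curvature of the sphere at two nearby points. This lets us transport the quadratic part of a form from one point to the other, and for $p<3$ the terms of higher degree are negligible. In Section~\ref{negative} we show that for $p\geq3$ the cubic terms are a real obstruction. When $p>3$ the obstruction comes from a random construction in large dimension. Our results concern $L_p$-spaces only. We do not characterize the property for arbitrary Banach spaces, and we do not settle the question, recalled in \cite{DJMR}, of whether every micro-transitive norm is Hilbertian.

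\section{Preliminary material and main results}

The scalar field $\K$ is $\R$ or $\C$, and $S_X$ is the unit sphere of $X$. We always have $N\geq2$, and all exponents lie in $(1,\infty)$. The duals of the projective tensor product $X_1\pten\cdots\pten X_N$ and of the symmetric projective tensor product $\sten X$ are the spaces of $N$-linear forms and of $N$-homogeneous polynomials, with their supremum norms. The symmetric $N$-linear form of a polynomial $P$ is denoted by $\check P$.

\subsection{Strong subdifferentiability and the point property}

\begin{definition}
The norm of $Z$ is \emph{uniformly strongly subdifferentiable} (USSD, for short) on a set $V\subseteq S_Z$ if $(\|z+th\|-1)/t$ converges as $t\to0^+$, uniformly for $z\in V$ and $\|h\|\leq1$.
\end{definition}

We consider the sets $U=\{x_1\otimes\cdots\otimes x_N: x_j\in S_{X_j}\}$ and $U_s=\{\otimes^Nx:x\in S_X\}$. When dealing with multilinear forms, we abbreviate $x=(x_1,\dots,x_N)$.

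\begin{definition}
The pair $(X_1\times\cdots\times X_N,\K)$ has the \emph{Bishop-Phelps-Bollob\'as point property} (BPBpp, for short) if for each $\e>0$ there is $\eta>0$ with the following property. For every $N$-linear form $A$ and all $x_j\in S_{X_j}$ with $\|A\|=1$ and $|A(x)|>1-\eta$, there is a form $B$ with $\|B\|=|B(x)|=1$ and $\|A-B\|<\e$. The \emph{$N$-homogeneous polynomial BPBpp} of $(X,\K)$ is defined in the same way.
\end{definition}

We use two known results.

\begin{theorem}[{\cite[Proposition~4.3]{DJMR}}]\label{equiv}
The space $X_1\pten\cdots\pten X_N$ is USSD on $U$ if and only if $(X_1\times\cdots\times X_N,\K)$ has the BPBpp. The space $\sten X$ is USSD on $U_s$ if and only if $(X,\K)$ has the $N$-homogeneous polynomial BPBpp.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.2]{ABGM}, \cite[Theorem~3.1]{Aetal}}]\label{BPB}
Let $X_1,\dots,X_N$ be uniformly convex. For each $\delta>0$ there is $\eta>0$ such that, if $\|A\|=1$, $x_j\in S_{X_j}$ and $|A(x)|>1-\eta$, then there are $A'$ and $y_j\in S_{X_j}$ with $\|A'\|=|A'(y)|=1$, $\|A-A'\|<\delta$ and $\|x_j-y_j\|<\delta$. The same is true for $N$-homogeneous polynomials on a uniformly convex space.
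\end{theorem}

\subsection{Main results}
For an exponent $p$ we write $r=\max\{p,2\}$ and $s=\min\{p,2\}$, and likewise $r_j$, $s_j$ for $p_j$.

\begin{mainth}\label{A}
Let $X_j=L_{p_j}(\mu_j)$, $j=1,\dots,N$, be infinite dimensional real or complex spaces. The following are equivalent.
\begin{enumerate}
\item[(a)] $X_1\pten\cdots\pten X_N$ is USSD on $U$.
\item[(b)] The pair $(X_1\times\cdots\times X_N,\K)$ has the BPBpp.
\item[(c)] The exponents satisfy
\begin{align}
\frac1{p_i}+\frac1{p_j}&<1 &&\text{whenever $i\neq j$ and $\max\{p_i,p_j\}>2$,}\tag{P}\label{P}\\
\frac1{r_i}+\frac1{r_j}+\frac1{r_k}&>1 &&\text{whenever $i,j,k$ are distinct.}\tag{T}\label{T}
\end{align}
\end{enumerate}
\end{mainth}

\begin{mainth}\label{B}
Let $X=L_p(\mu)$ be infinite dimensional.
\begin{enumerate}
\item[(i)] In the real case, $\sten X$ is USSD on $U_s$ for every $p$ and every $N$.
\item[(ii)] In the complex case, $\sten X$ is USSD on $U_s$ if and only if $N=2$ or $p<3$.
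\end{enumerate}
\end{mainth}

\begin{maincor}\label{cor}
For infinite dimensional $L_p$-spaces the following hold.
\begin{enumerate}
\item[(i)] The $N$-fold product $L_p\pten\cdots\pten L_p$ is USSD on $U$ if and only if $N=2$ or $p<3$.
\item[(ii)] The pair $(L_p\times L_q,\K)$ has the BPBpp if and only if $\max\{p,q\}\leq2$ or $1/p+1/q<1$.
\item[(iii)] The pair $(L_p,L_q)$ has the BPBpp for operators if $p\leq2\leq q$ or $q<p$.
\end{enumerate}
\end{maincor}

Items (i) and (ii) are special cases of Theorem~\ref{A}. Item (iii) follows from (ii), because the BPBpp passes from $(X\times Y,\K)$ to $(X,Y^*)$ \cite[Proposition~2.3]{DKLM}. Item (ii) answers the first question quoted in the Introduction, and Remark~\ref{local} answers the second. By Theorem~\ref{equiv}, we may work with the BPBpp throughout.

\subsection{The tools}
We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $N$ and the exponents, and $a\approx b$ if $a\lesssim b\lesssim a$. Let $X=L_p(\mu)$ and $x\in S_X$. Its norming functional is $x^*(v)=\int|x|^{p-2}\bar x v$, and the map $x\mapsto x^*$ is uniformly continuous. Put $H_x=\ker x^*$ and $\Pi_xv=v-x^*(v)x$. The curvature of the sphere at $x$ is measured by the convex function
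\[
D_x(w)=\frac{\|x+w\|^p-1}{p}-\re x^*(w)=\int\Delta_p(x,w)\,d\mu,
\]
where $\Delta_p(a,z)=(|a+z|^p-|a|^p)/p-|a|^{p-2}\re(\bar az)$. For $h\in H_x$ we have
\begin{equation}\label{normD}
1\leq\|x+h\|=(1+pD_x(h))^{1/p}\leq1+D_x(h).
\end{equation}
Taylor's formula gives the standard estimate $\Delta_p(a,z)\approx|z|^2(|a|+|z|)^{p-2}$. Hence $D_x(\lambda w)\approx D_x(w)$ for $1/4\leq|\lambda|\leq4$, and $D_x(w+w')\lesssim D_x(w)+D_x(w')$. Together with H\"older's inequality, it also yields
\begin{gather}
\|w\|^r\lesssim D_x(w)\lesssim\|w\|^s\qquad\text{if $\|w\|\leq1$ or $D_x(w)\leq1$},\label{D1}\\
D_x(w)\approx\int|x|^{p-2}|w|^2+\|w\|^p\qquad\text{if $p\geq2$.}\label{D2}
\end{gather}
For tuples we put $D_x(w)=\sum_jD_{x_j}(w_j)$ and $H_x=\prod_jH_{x_j}$.

\begin{lemma}\label{compare}
Let $p\geq2$ and $\kappa>0$. There is $C_\kappa$ such that, for $x,y\in S_X$ and $w\in X$,
\[
D_x(w)\leq(1+\kappa)D_y(w)+W(w),
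\]
where $W(w)=C_\kappa\int|x-y|^{p-2}|w|^2$ if $p>2$ and $W=0$ if $p=2$. In particular, the least $\eta$ with $W\leq\eta\|\cdot\|^2$ tends to $0$ with $\|x-y\|$.
\end{lemma}

\begin{proof}
Let $p>2$. We have $\Delta_p(a,z)=\int_0^1(1-t)G(a+tz,z)\,dt$, where
\[
G(u,z)=|u|^{p-2}|z|^2+(p-2)|u|^{p-4}(\re\bar uz)^2.
\]
This function is continuous, positively homogeneous of degree $p-2$ in $u$ and of degree $2$ in $z$, and at least $|u|^{p-2}|z|^2$. So there is $c_\kappa>0$ with $G(u+b,z)\leq(1+\kappa)G(u,z)$ for $|b|\leq c_\kappa|u|$. For the remaining $b$ we have $G(u+b,z)\leq C_\kappa|b|^{p-2}|z|^2$. Take $b=x-y$ and integrate.
\end{proof}

\begin{lemma}\label{sharp}
Let $y\in S_X$, $w\in X$ and $\lambda=y^*(w)$, with $|\lambda|\leq1/2$. Then $w^\sharp=\Pi_yw/(1+\lambda)$ satisfies $D_y(w^\sharp)\leq|1+\lambda|^{-p}D_y(w)$. Consequently, $D_y(\Pi_yw)\lesssim D_y(w)$ for $\|w\|\leq1$.
\end{lemma}

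\begin{proof}
Since $y+w=(1+\lambda)(y+w^\sharp)$, we have
\[
|1+\lambda|^p(1+pD_y(w^\sharp))=1+p\re\lambda+pD_y(w),
\]
and $1+p\re\lambda\leq|1+\lambda|^p$ by convexity. For the last assertion apply this to $w/2$.
\end{proof}

Given an $N$-linear form $A$, a tuple $y$ of unit vectors and $S\subseteq\{1,\dots,N\}$, let $A_S(w)$ be the value of $A$ at the tuple whose $j$-th entry is $\Pi_{y_j}w_j$ for $j\in S$ and $y_j$ for $j\notin S$.

\begin{lemma}\label{coef}
If $\|A\|=|A(y)|=1$, then $A_S=0$ for $|S|=1$, and for $|S|\geq2$
\[
|A_S(w)|\lesssim\sum_{j\in S}D_{y_j}(w_j)\qquad(\|w_j\|\leq1).
\]
\end{lemma}

\begin{proof}
We may assume that $A(y)=1$. Freezing all variables but the $j$-th one at $y$ gives a norming functional of $y_j$, which must be $y_j^*$. This is the first assertion. Put $h_j=\Pi_{y_j}w_j$ for $j\in S$, and $h_j=0$ otherwise. After multiplying one $w_j$ by a unimodular scalar, we have $A_S(w)\geq0$. The average of $A(y_1+\theta_1h_1,\dots,y_N+\theta_Nh_N)$ over all signs with $\prod_{j\in S}\theta_j=1$ is $1+A_S(w)$. Now use \eqref{normD} and Lemma~\ref{sharp}.
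\end{proof}

For complex polynomials we have the following classical substitute.

\begin{lemma}\label{torus}
Let $g$ be a polynomial on $\C^m$ with $g(0)=1$ and $|g|\leq1+d$ on the torus. Then every nonconstant coefficient of $g$ has modulus at most $2d$.
\end{lemma}

\begin{proof}
The function $\re(1+d-g)$ is nonnegative on the torus and has mean $d$, so its Fourier coefficients have modulus at most $d$.
\end{proof}

\section{On the spaces with the point property}\label{positive}

In this section we prove (c)$\Rightarrow$(b) in Theorem~\ref{A} and the positive assertions of Theorem~\ref{B}. The dimension of the spaces plays no role here.

\subsection{Moving the norming point}
The first lemma reduces the problem to an estimate near one point. Its proof uses the usual perturbation by a rank-one form, which goes back to Lindenstrauss \cite{Lin}. For $h\in H_x$ put $d(h)=\prod_j\|x_j+h_j\|-1$ in the multilinear case, and $d(h)=\|x+h\|^N-1$ in the polynomial case.

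\begin{lemma}\label{correct}
Let $0<\e,\rho<1$. Let $B_0$ be an $N$-linear form or an $N$-homogeneous polynomial with $B_0(x)=1$ and $\|B_0\|\leq1+\e\rho/2$. Suppose that
\begin{equation}\label{goal}
|B_0(x+h)|\leq1+(1+\e)d(h)
\end{equation}
for all $h\in H_x$ with $d(h)\leq\rho$. Then there is $B$ with $\|B\|=B(x)=1$ and $\|B-B_0\|\leq3\e$.
\end{lemma}

\begin{proof}
If $d(h)>\rho$, then \eqref{goal} follows from the bound on $\|B_0\|$. Let $\tau(v)=\prod_jx_j^*(v_j)$, respectively $\tau(v)=x^*(v)^N$, and put $B=(B_0+\e\tau)/(1+\e)$. Then $|B(x+h)|\leq1+d(h)$ for every $h\in H_x$. By homogeneity and density, $\|B\|\leq1$.
\end{proof}

The next proposition is the main step. We need Maurey's factorization theorem \cite{Mau} in the following form. If $2<p<\infty$ and $V$ is the square of a Hilbertian seminorm on $L_p$ with $V\leq\eta\|\cdot\|^2$, then there is $\omega\geq0$ such that
\begin{equation}\label{maurey}
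V(v)\leq\int\omega|v|^2\quad(v\in L_p),\qquad\|\omega\|_{p/(p-2)}\lesssim\eta.
\end{equation}

\begin{proposition}\label{transport}
Let $X_j=L_{p_j}(\mu_j)$, $j=1,\dots,n$, satisfy \eqref{P}, and let $y_j\in S_{X_j}$. Let $\Phi(w)=\sum_{i\leq j}\beta_{ij}(w_i,w_j)$, where the $\beta_{ij}$ are bilinear forms with
\begin{equation}\label{hyp}
|\beta_{ij}(u,v)|\leq C_0\big(D_{y_i}(u)+D_{y_j}(v)\big)\qquad(\|u\|,\|v\|\leq1).
\end{equation}
For $0<\kappa<1$ there is $\delta>0$, depending only on $\kappa$, $C_0$ and the exponents, with the following property. If $x_j\in S_{X_j}$ and $\|x_j-y_j\|<\delta$ for all $j$, then there are operators $L_j$ on $X_j$ such that:
\begin{enumerate}
\item[(i)] $\|\beta_{ij}(L_i\,\cdot,L_j\,\cdot)-\beta_{ij}\|\leq C\kappa$;
\item[(ii)] for every tuple $h$ with $D_x(h)\leq1$ there is a tuple $w$ with
\[
D_y(w)\leq(1+C\kappa)D_x(h)\quad\text{and}\quad|\Phi(Lh)-\Phi(w)|\leq C\kappa D_x(h).
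\]
\end{enumerate}
Here $Lh=(L_jh_j)_j$, and $C$ depends only on $C_0$ and the exponents.
\end{proposition}

\begin{proof}
Implicit constants may depend on $C_0$. Note that $\|\beta_{ij}\|\lesssim1$ by \eqref{hyp}. We write $\beta_{ji}(v,u)=\beta_{ij}(u,v)$ for $i<j$. Let $I=\{i:p_i\leq2\}$ and $K=\{j:p_j>2\}$. Fix $h$ with $D:=D_x(h)\leq1$. The operators $L_j$ will not depend on $h$.

\emph{Step 1: the indices $i\in I$.} Put $L_i=(1+\kappa)^{-1}\id$. Lemma~\ref{compare}, applied in the dual space $X_i^*=L_{p_i'}$, gives
\[
D_{x_i^*}\leq(1+\kappa)D_{y_i^*}+W_i,\qquad W_i\leq\eta\|\cdot\|^2,
\]
where $W_i$ is the square of a Hilbertian seminorm and $\eta\to0$ as $\delta\to0$. For the pairing $\re g(v)$, the Fenchel conjugates of $D_{x_i^*}$ and $D_{y_i^*}$ are $D_{x_i}$ and $D_{y_i}$. The conjugate of a sum of continuous convex functions is the infimal convolution of the conjugates, and the infimum is attained. Therefore $h_i=(1+\kappa)w_i+e_i'$ with
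\[
(1+\kappa)D_{y_i}(w_i)+W_i^*(e_i')\leq D_{x_i}(h_i).
\]
By homogeneity, $|g(e_i')|^2\leq4W_i(g)W_i^*(e_i')$. With $e_i=e_i'/(1+\kappa)$ we get
\begin{equation}\label{split}
L_ih_i=w_i+e_i,\qquad D_{y_i}(w_i)\leq D_{x_i}(h_i),\qquad|g(e_i)|^2\leq4W_i(g)D\quad(g\in X_i^*).
\end{equation}
In particular, $\|e_i\|\lesssim(\eta D)^{1/2}$ and, by \eqref{D1}, $\|w_i\|\lesssim D^{1/2}$.

\emph{Step 2: the indices $j\in K$.} Write $p=p_j$, and let $V_j(v)=\sum_{i\in I}W_i(\beta_{ij}(\cdot,v))$. Then $V_j\lesssim\eta\|\cdot\|^2$, and we choose $\omega$ for $V_j$ as in \eqref{maurey}. Let $G_j$ be the set on which
\[
y_j\neq0,\qquad|x_j-y_j|\leq\kappa|y_j|/2,\qquad\omega\leq\kappa^2|y_j|^{p-2},
\]
and let $E_j$ be its complement. We have
\begin{equation}\label{mass}
\int_{E_j}|y_j|^p\leq m_j:=(2\delta/\kappa)^p+(C\eta/\kappa^2)^{p/(p-2)},
\end{equation}
and $m_j\to0$ as $\delta\to0$. Define $L_jv=\one_{G_j}(y_j/x_j)v$ and $w_j=L_jh_j$. On $G_j$ we have $|y_j/x_j-1|\leq\kappa$. Since $\Delta_p(\lambda a,\lambda z)=|\lambda|^p\Delta_p(a,z)$, it follows that
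\[
D_{y_j}(w_j)\leq(1+\kappa)^pD_{x_j}(h_j).
\]
As $w_j$ is supported on $G_j$, \eqref{D2} gives $V_j(w_j)\leq\kappa^2\int|y_j|^{p-2}|w_j|^2\lesssim\kappa^2D$.

\emph{Step 3: proof of (ii).} The first inequality has been shown. The difference $\Phi(Lh)-\Phi(w)$ is a sum of terms of two kinds. The terms $\beta_{ik}(e_i,w_k)$ and $\beta_{ik}(e_i,e_k)$, with $i,k\in I$, have modulus $\lesssim\eta^{1/2}D$ once $\eta\leq1$. The terms $\beta_{ij}(e_i,w_j)$, with $i\in I$ and $j\in K$, have modulus at most $2(V_j(w_j)D)^{1/2}\lesssim\kappa D$ by \eqref{split}. It is enough to have $\eta\leq\kappa^2$.

\emph{Step 4: proof of (i).} We have $\|L_i-\id\|\leq\kappa$ for $i\in I$, and $\|L_j-\id+\one_{E_j}\|\leq\kappa$ for $j\in K$. So it suffices to show that $\beta_{ij}(\cdot,\one_{E_j}\cdot)$ has norm at most $\kappa$ for $j\in K$ and any $i$. Let $m=m_j\leq1$, and let $u,v$ be unit vectors. Apply \eqref{hyp} to $m^{1/s_i}u$ and $m^{1/p_j}\one_{E_j}v$. By \eqref{D1}, \eqref{D2}, \eqref{mass} and H\"older's inequality,
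\[
m^{1/s_i+1/p_j}|\beta_{ij}(u,\one_{E_j}v)|\lesssim m+m^{1-2/p_j}m^{2/p_j}+m=3m.
\]
Now $1/s_i+1/p_j<1$. This is clear if $p_i\geq2$, and it is \eqref{P} if $p_i<2$. Hence the norm tends to $0$ with $\delta$.
\end{proof}

Step 4 is related to the concentration estimates of \cite[Proposition~4.6]{DJMR} and \cite[Section~3]{DR}, where the small set is the complement of a finite set of coordinates.

\subsection{Proof of (c)$\Rightarrow$(b) in Theorem~\ref{A}}\label{multi}
Fix $0<\e<1/5$. By Theorem~\ref{BPB}, it suffices to find $\delta>0$ such that, whenever $\|A\|=A(y)=1$ and $\|x_j-y_j\|<\delta$, there is $B$ with $\|B\|=B(x)=1$ and $\|A-B\|\lesssim\e$.

Put $\Phi=\sum_{|S|=2}A_S$ and $R=\sum_{|S|\geq3}A_S$. By Lemma~\ref{coef}, $\Phi$ satisfies \eqref{hyp} with $C_0\lesssim1$, and
\[
A(y+h)=1+\Phi(h)+R(h)\qquad(h\in H_y).
\]
We have $|A_S(w)|\lesssim\prod_{j\in S}\|w_j\|$. So, by \eqref{D1} and \eqref{T}, there is $0<\gamma\leq1$ depending only on the exponents such that
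\begin{equation}\label{R}
|R(w)|\lesssim D_z(w)^{1+\gamma}\qquad\text{if $z\in\{x,y\}$ and $D_z(w)\leq1$.}
\end{equation}

We claim that there is $\rho_0>0$, depending only on $\e$ and the exponents, such that
\begin{equation}\label{claim}
\re\Phi(w)\leq(1+\e)D_y(w)\qquad\text{if $D_y(w)\leq\rho_0$.}
\end{equation}
Indeed, let $\lambda_j=y_j^*(w_j)$ and $\lambda=\max_j|\lambda_j|$, which tends to $0$ with $\rho_0$. Let $w^\sharp\in H_y$ be given by Lemma~\ref{sharp} in each coordinate. Since $A_{\{i,j\}}(w)=(1+\lambda_i)(1+\lambda_j)A_{\{i,j\}}(w^\sharp)$, we get
\[
|\Phi(w)-\Phi(w^\sharp)|\lesssim\lambda D_y(w),\qquad D_y(w^\sharp)\leq(1+C\lambda)D_y(w).
\]
On the other hand, $\|A\|=1$, \eqref{normD} and \eqref{R} give
\[
\re\Phi(w^\sharp)\leq\prod_j\big(1+D_{y_j}(w_j^\sharp)\big)-1+|R(w^\sharp)|\leq D_y(w^\sharp)+CD_y(w^\sharp)^{1+\gamma}.
\]
This proves the claim.

Let $\kappa>0$, to be fixed below. Take $\delta\leq\kappa$ and the operators $L_j$ from Proposition~\ref{transport}, with $\delta$ so small that also $\|x_j^*-y_j^*\|\leq\kappa$. Writing $v_j=t_jx_j+h_j$ with $h_j\in H_{x_j}$, define
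\[
B_0(v)=\prod_jt_j+\sum_{|S|=2}\Big(\prod_{j\notin S}t_j\Big)A_S(Lh)+\sum_{|S|\geq3}\Big(\prod_{j\notin S}t_j\Big)A_S(h).
\]
This is an $N$-linear form with $B_0(x)=1$. The same formula with $y$ in place of $x$ and $L=\id$ defines $A$. Hence $\|B_0-A\|\lesssim\kappa$ by Proposition~\ref{transport}(i).

Let $h\in H_x$ with $D=D_x(h)$ small, and take $w$ from Proposition~\ref{transport}(ii). Then $B_0(x+h)=1+\Phi(Lh)+R(h)$ and $|\Phi(w)|\lesssim D$. From $|1+\zeta|\leq1+\re\zeta+|\zeta|^2/2$, \eqref{R} and \eqref{claim} we obtain
\[
|B_0(x+h)|\leq1+(1+\e+C\kappa)D+CD^{1+\gamma}.
\]
By \eqref{normD}, $D$ is small when $d(h)$ is small, and then $d(h)=D+O(D^2)$. So we can choose $\rho\in(0,1)$, and afterwards $\kappa\leq\e$, depending only on $\e$ and the exponents, such that $\|B_0\|\leq1+\e\rho$ and
\[
|B_0(x+h)|\leq1+(1+3\e)d(h)\qquad\text{if $d(h)\leq\rho$.}
\]
Lemma~\ref{correct}, with $3\e$ in place of $\e$, provides $B$. \qed

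\subsection{Proof of the positive part of Theorem~\ref{B}}
Fix $0<\e<1/5$. As before, we may start with $\|P\|=P(y)=1$ and $\|x-y\|<\delta$.

\emph{The complex case with $N=2$ or $p<3$, and the real case with $p\leq2$.} Let $P_k(h)=\binom Nk\check P(h,\dots,h,y,\dots,y)$, with $h$ repeated $k$ times. Differentiating the inequality $\re P(y+th)\leq\|y+th\|^N$ at $t=0$ gives $P_1=Ny^*$. Put
\[
\Phi=N^{-1}P_2\circ\Pi_y,\qquad R=\sum_{k\geq3}P_k\circ\Pi_y.
\]
Then $P(y+h)=1+N\Phi(h)+R(h)$ for $h\in H_y$. Estimate \eqref{R} holds because either $R=0$, or $r<3$ and $|R(w)|\lesssim\|w\|^3$.

Next, $|\Phi(w)|\lesssim D_y(w)$ for $\|w\|\leq1$. For $p\leq2$ this follows from \eqref{D1}. In the complex case it follows from Lemma~\ref{torus} applied to $\zeta\mapsto P(y+\zeta\Pi_yw)$, together with \eqref{normD} and Lemma~\ref{sharp}. By polarization, $\Phi$ satisfies \eqref{hyp} with $n=1$, in which case \eqref{P} is void.

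The proof of \eqref{claim} applies again, now with $\Phi(w)=(1+\lambda)^2\Phi(w^\sharp)$ for $\lambda=y^*(w)$, and with
\[
N\re\Phi(w^\sharp)\leq(1+D_y(w^\sharp))^N-1+|R(w^\sharp)|.
\]
Take $L$ from Proposition~\ref{transport} and define, for $t\in\K$ and $h\in H_x$,
\[
B_0(tx+h)=t^N+Nt^{N-2}\Phi(Lh)+\sum_{k\geq3}t^{N-k}P_k(\Pi_yh).
\]
As in Subsection~\ref{multi}, $\|B_0-P\|\lesssim\kappa$ and, for $D=D_x(h)$ small,
\[
|B_0(x+h)|\leq1+(1+\e+C\kappa)ND+CD^{1+\gamma}.
\]
Since $d(h)=ND+O(D^2)$, we conclude by Lemma~\ref{correct}.

\emph{The real case with $p>2$.} Here we may subtract a positive quadratic form, which is not possible for complex or multilinear forms. By Lemma~\ref{compare}, $D_y\leq(1+\e)D_x+W$, where $W$ is now a $2$-homogeneous polynomial whose norm tends to $0$ with $\delta$. There is $C_1\lesssim1$ such that, if $\|h\|$ is small in terms of $\e$, then
\begin{align*}
P(y+h)&\leq\big(1+py^*(h)+pD_y(h)\big)^{N/p}\\
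&\leq1+Ny^*(h)+C_1y^*(h)^2+(1+\e)ND_y(h)\\
&\leq1+Ny^*(h)+C_1y^*(h)^2+2NW(h)+(1+\e)^2ND_x(h).
\end{align*}
For $t\in\R$ and $h\in H_x$ define
\[
B_0(tx+h)=P(ty+h)-Nt^{N-1}y^*(h)-t^{N-2}\big(C_1y^*(h)^2+2NW(h)\big).
\]
Then $B_0(x)=1$. Since $y^*(h)=(y^*-x^*)(h)$ on $H_x$, we have $\|B_0-P\|\to0$ as $\delta\to0$, uniformly in $P$. Moreover, there is $\rho\in(0,1)$, depending only on $\e$, $p$ and $N$, such that for all small $\delta$
\[
0\leq B_0(x+h)\leq1+(1+4\e)d(h)\qquad\text{if $d(h)\leq\rho$.}
\]
Lemma~\ref{correct} finishes the proof. \qed

\section{On the failure of the point property}\label{negative}

The BPBpp passes, with the same function $\eta(\e)$, to subfamilies of the factors and to $1$-complemented subspaces. To see this, extend a form by means of norm-one projections and norming functionals, and restrict the approximating form. The same applies to polynomials. An infinite dimensional $L_p$-space contains a $1$-complemented isometric copy of every finite dimensional one. So it is enough to find finite dimensional examples in which a form of norm one has value tending to $1$ at a point, but stays away from the norm-one forms attaining their norm there.

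If \eqref{P} or \eqref{T} fails, then one of the following occurs.
\begin{enumerate}
\item[(1)] There is a set $S$ of two or three indices with $\sum_S1/r_j<1\leq\sum_S1/p_j$.
\item[(2)] There is a set $S$ of three indices with $\sum_S1/r_j=1$.
\item[(3)] There is a set $S$ of three indices with $\sum_S1/p_j<1$.
\end{enumerate}
Subsections~\ref{flat}--\ref{random} treat these cases, and so prove (b)$\Rightarrow$(a)$\Rightarrow$(c) in Theorem~\ref{A}. We denote the basis of $\ell_p^2$ by $e_0,e_1$.

\subsection{Flat directions}\label{flat}
Assume (1). On $\prod_{j\in S}\ell_{p_j}^2$ the form $A(v)=\prod_jv_j(0)+\prod_jv_j(1)$ has norm one by H\"older's inequality. For small $b>0$, put $x_j=e_0$ if $p_j\geq2$, and $x_j=(1-b^{p_j})^{1/p_j}e_0+be_1$ if $p_j<2$. In both cases $D_{x_j}(te_1)\leq C_b|t|^{r_j}$ for $|t|\leq1$.

Suppose that $\|B\|=|B(x)|=1$. Lemma~\ref{coef}, with $w_j=t^{1/r_j}e_1$, gives
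\[
t^{\sum_S1/r_j}\,\big|B\big((\Pi_{x_j}e_1)_j\big)\big|\lesssim C_bt\qquad(0<t\leq1).
\]
Letting $t\to0$, we get $B((\Pi_{x_j}e_1)_j)=0$. As $b\to0$ we have $A(x)\to1$ and $\Pi_{x_j}e_1\to e_1$. Hence $\|A-B\|\geq1-o(1)$.

\begin{remark}\label{local}
Let $p>2$ and $1/p+1/q\geq1$, and let $y\in S_{\ell_q}$ have strictly positive coordinates. The $n$-th unit vector and $y$ span a $1$-complemented copy of $\ell_q^2$, in which $y$ has the above form with $b=y(n)\to0$. Thus the failure occurs at one fixed point of $\ell_p\times\ell_q$. So this pair fails even the local property $\mathbf L_{p,p}$ of \cite{DKLM}, which answers the question in \cite[Remark~2.9(b)]{DKLM}.
\end{remark}

\subsection{The critical case}
Assume (2), with $S=\{1,2,3\}$ and $p:=p_1\geq p_2\geq p_3$. Then $p_2>2$. Let $X_1=\ell_p^2$ and $X_2=\ell_{p_2}^2$. If $p_3\geq2$, let $X_3=\ell_{p_3}^2$, $z=e_0$ and $g=e_1$. If $p_3<2$, let $X_3=L_{p_3}(\{-1,1\})$ with the uniform probability, $z=\one$ and $g(\theta)=\theta/\sqrt{p_3-1}$. In both cases $g\in H_z$ and
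\begin{gather*}
\|\zeta z+\zeta'g\|\geq(|\zeta|^{r_3}+|\zeta'|^{r_3})^{1/r_3}\qquad(\zeta,\zeta'\in\K),\\
\|z+ug\|=1+|u|^{r_3}/r_3+o(|u|^{r_3})\qquad(u\in\R,\ u\to0).
\end{gather*}
For $p_3<2$, the first inequality is the scalar case of the optimal $2$-uniform convexity inequality of \cite{BCL}. By H\"older's inequality, the form
\[
A(v_1,v_2,\zeta z+\zeta'g)=v_1(0)v_2(0)\zeta+v_1(1)v_2(1)\zeta'
\]
has norm one. Let $x=ae_0+be_1\in S_{X_1}$ with $a,b>0$, and $h=e_1-(b/a)^{p-1}e_0\in H_x$. Then $A(x,e_0,z)=a\to1$ as $b\to0$, and $A(h,e_1,g)=1$.

Suppose that $\|B\|=B(x,e_0,z)=1$. Since $1/p_2+1/r_3<1$, Lemma~\ref{coef} and the scaling argument of Subsection~\ref{flat} give $B(x,e_1,g)=0$. Also $B(h,e_0,z)=0$. Therefore, for $\sigma>1$, $t\in\K$ and $u>0$,
\[
\frac12\sum_\pm B(x-\sigma bh,\,e_0\pm te_1,\,z\pm ug)=1-\sigma btu\,B(h,e_1,g).
\]
Take $|t|^{p_2}=u^{r_3}=(\sigma b)^p$, so that $\sigma b|t|u=(\sigma b)^p$, and choose the argument of $t$ so that the right-hand side is as large as possible. A direct expansion gives
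\[
\|x-\sigma bh\|^p=1+b^p\big((\sigma-1)^p+p\sigma-1\big)+o(b^p).
\]
Using $\|B\|=1$, dividing by $(\sigma b)^p$ and letting $b\to0$, we get, uniformly in $B$,
\[
|B(h,e_1,g)|\leq\frac{(\sigma-1)^p+p\sigma-1}{p\sigma^p}+1-\frac1p+o(1).
\]
Since $p>2$, we can fix $\sigma$ with $(\sigma-1)^p+p\sigma-1<\sigma^p$. Then the bound is smaller than $1$. Hence $B$ stays away from $A$, and so do its unimodular multiples.

\subsection{A random example}\label{random}
Assume (3), with $S=\{1,2,3\}$ and $p:=p_1\geq p_2\geq p_3$. Then $p>3$, and we can fix $\alpha$ with
\[
\max\big\{2,\ (1-1/p_2-1/p_3)^{-1}\big\}<\alpha<p.
\]
From now on constants may depend on $\alpha$. Give $[M]=\{1,\dots,M\}$ and $\Sigma=\{-1,1\}^n$ their uniform probabilities. We choose $M=\lceil n^\nu\rceil$ with $\alpha/2<\nu<p/2$. Then, as $n\to\infty$,
\begin{equation}\label{M}
\theta:=n^{\alpha/2}/M\to0\qquad\text{and}\qquad M^{1/p}=o(\sqrt n).
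\end{equation}
The following lemma is proved by the standard net argument for random sign matrices. We write $|c|$ for the Euclidean norm of $c\in\K^n$.

\begin{lemma}\label{frame}
There are $v_1,\dots,v_M\in\{-1,1\}^n$ such that the functions $f_c(a)=\sum_ic_iv_a(i)$ on $[M]$ satisfy, for all $c\in\K^n$,
\[
\|f_c\|_\alpha\lesssim|c|\qquad\text{and}\qquad\int_{\{|f_c|>1\}}|f_c|^\alpha\lesssim|c|^p+\theta|c|^\alpha.
\]
\end{lemma}

\begin{proof}
Choose the signs $v_a(i)$ independently at random. Fix a unit vector $c\in\R^n$, a set $E\subseteq[M]$ with $k$ elements, and signs $(\sigma_a)_{a\in E}$. By Hoeffding's inequality, $\sum_E\sigma_af_c(a)$ exceeds $t\sqrt k$ with probability at most $e^{-t^2/2}$. There are at most $(2eM/k)^k$ choices of $E$ and of the signs, and the sphere of $\R^n$ has a $1/2$-net with at most $5^n$ points. Take $t^2=C(n+k\log(eM/k))$ with $C$ large, and sum over $k$. With positive probability,
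\[
\sum_{a\in E}|f_c(a)|\lesssim|c|\Big(\sqrt{nk}+k\sqrt{\log(eM/k)}\Big)
\]
for all $k$, all $E$ with $k$ elements and all real $c$, hence also for complex $c$.

Thus the $k$-th largest value of $|f_c|$ is $\lesssim|c|(\sqrt{\log(eM/k)}+\sqrt{n/k})$. Since $\alpha>2$, we may write $f_c=f'+f''$ with $\|f'\|_p\lesssim|c|$ and $\|f''\|_\alpha^\alpha\lesssim\theta|c|^\alpha$. This gives the first estimate. At a point where $|f_c|>1$, either $|f'|\geq|f_c|/2$, in which case $|f_c|^\alpha\lesssim|f'|^p$, or $|f''|\geq|f_c|/2$. This gives the second one.
\end{proof}

Let $\xi_1,\dots,\xi_n$ be the coordinate functions on $\Sigma$. For $\varphi\in L_p(\Sigma)$ put $c(\varphi)=(\int\varphi\xi_i)_i$, so that $|c(\varphi)|\leq\|\varphi\|_2\leq\|\varphi\|_p$. Define
\[
\Gamma(\varphi,k,l)=\int f_{c(\varphi)}\,k\,l\qquad\big(k\in L_{p_2}[M],\ l\in L_{p_3}[M]\big).
\]
By H\"older's inequality, $\|\Gamma\|\lesssim1$. For $u\geq0$ and scalars $k,l$ we have
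\[
u|kl|\lesssim u^\alpha\one_{\{u>1\}}+\Delta_{p_2}(1,k)+\Delta_{p_3}(1,l).
\]
Indeed, if $u,|k|,|l|\leq1$, use $|kl|\leq|k|^2+|l|^2$. Otherwise, apply Young's inequality to the three numbers $\max\{1,u\}$, $\max\{1,|k|\}$ and $\max\{1,|l|\}$. So Lemma~\ref{frame} yields
\begin{equation}\label{Gamma}
|\Gamma(\varphi,k,l)|\lesssim\|\varphi\|^p+D_\one(k)+D_\one(l)+\theta\qquad(\|\varphi\|\leq3).
\end{equation}

\emph{The form.} Let $X_1=\K\oplus_pL_p(\Sigma)$, $X_2=L_{p_2}[M]$, $X_3=L_{p_3}[M]$ and $x=((1,0),\one,\one)$. Then $H_{x_1}=L_p(\Sigma)$ and $D_{x_1}(\varphi)=\|\varphi\|^p/p$ on it. For a constant $\lambda>0$, put
\[
A(v)=x_1^*(v_1)x_2^*(v_2)x_3^*(v_3)+\lambda\Gamma(\Pi_{x_1}v_1,\Pi_{x_2}v_2,\Pi_{x_3}v_3).
\]
Let $h\in H_x$. If $d(h)\leq1$, then $\|h_j\|\leq3$ and $D_x(h)\lesssim d(h)$, so $|\Gamma(h)|\lesssim d(h)+\theta$ by \eqref{Gamma}. If $d(h)>1$, then $|\Gamma(h)|\lesssim\prod_j\|h_j\|\leq8(1+d(h))\leq16\,d(h)$. We can therefore fix $\lambda$, independent of $n$, such that $|A(x+h)|\leq1+d(h)+\theta$ on $H_x$. Thus $A(x)=1$ and $\|A\|\leq1+\theta$.

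\emph{The test tensor.} For $a\in[M]$ let $\varphi_a=\sum_iv_a(i)\xi_i$ and $k_a=\one_{\{a\}}-1/M$. By Khintchine's inequality, $\|\varphi_a\|\approx\sqrt n$. Also $\int k_a=0$, $|k_a|\leq1$ and $D_\one(k_a)\lesssim1/M$. With independent random signs $\sigma_a$, put
\[
\mathbf u=\sum_a\varphi_a\otimes k_a\otimes k_a=\sum_{i=1}^n\E\Big[\xi_i\otimes\sum_a\sigma_av_a(i)k_a\otimes\sum_a\sigma_ak_a\Big].
\]
The inner sums are bounded pointwise by $2$, so $\|\mathbf u\|_\pi\leq4n$. We have $c(\varphi_a)=v_a$, $f_{v_a}(a)=n$, $|f_{v_a}|\leq n$ and $k_a^2=(1-2/M)\one_{\{a\}}+M^{-2}$. Hence, for $M\geq6$,
\begin{equation}\label{big}
A(\mathbf u)=\lambda\Gamma(\mathbf u)\geq\lambda n(1-3/M)\geq\lambda n/2.
\end{equation}
Now suppose that $\|B\|=|B(x)|=1$. Lemma~\ref{coef}, applied to $(M^{-1/p}\varphi_a/\|\varphi_a\|,k_a,k_a)$, gives $|B(\varphi_a,k_a,k_a)|\lesssim\sqrt n\,M^{1/p-1}$. By \eqref{M},
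\begin{equation}\label{small}
|B(\mathbf u)|\lesssim\sqrt n\,M^{1/p}=o(n).
\end{equation}
Therefore $\|A-B\|\geq\lambda/8-o(1)$. Since $\|A\|\to1$, the forms $A/\|A\|$ show that the BPBpp fails. This completes the proof of Theorem~\ref{A}. \qed

\subsection{Proof of the negative part of Theorem~\ref{B}}
Let $\K=\C$ and $N\geq3$.

\emph{The case $p>3$.} We use Subsection~\ref{random} with $p_1=p_2=p_3=p$. Let $X=L_p(\Sigma)\oplus_pL_p[M]$ and $x=(0,\one)$, so that $H_x=\{(\varphi,k):\int k=0\}$. Define
\[
P\big(tx+(\varphi,k)\big)=t^N+\lambda t^{N-3}\Gamma(\varphi,k,k)\qquad\big((\varphi,k)\in H_x\big).
\]
As before, \eqref{Gamma} and $\|\Gamma\|\lesssim1$ give $P(x)=1$ and $\|P\|\leq1+\theta$ for a small $\lambda$ independent of $n$. For an $N$-homogeneous polynomial $Q$, consider the trilinear form
\[
\Gamma_Q(\varphi,k,l)=\tfrac12N(N-1)(N-2)\,\check Q(\varphi,k,l,x,\dots,x)\qquad\Big(\int k=\int l=0\Big).
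\]
Then $\Gamma_P=\lambda\Gamma$ and $\|\Gamma_Q\|\lesssim\|Q\|$. Moreover, $\Gamma_Q(\varphi,k,k)$ is the coefficient of $\zeta_1\zeta_2^2$ in $Q(x+\zeta_1\varphi+\zeta_2k)$. If $\|Q\|=|Q(x)|=1$, Lemma~\ref{torus} shows that
\[
|\Gamma_Q(\varphi,k,k)|\lesssim\|\varphi\|^p+D_\one(k)\qquad(\|\varphi\|,\|k\|\leq1).
\]
So \eqref{small} holds for $\Gamma_Q$, while \eqref{big} holds for $\Gamma_P$. The second representation of $\mathbf u$ involves only mean-zero functions on $[M]$, and so $\|P-Q\|\gtrsim\lambda$ for large $n$.

\emph{The case $p=3$.} On $\ell_3^2$ let $P(v)=v(0)^N+\frac N3v(0)^{N-3}v(1)^3$. It has norm one, because $(\alpha+\beta)^{N/3}\geq\alpha^{N/3}+\frac N3\alpha^{N/3-1}\beta$ for $\alpha,\beta\geq0$. Let $x_b$ be the normalization of $(1,-b)$, so that $P(x_b)\to1$ as $b\to0^+$. If the BPBpp held, there would be polynomials $Q_b\to P$ with $\|Q_b\|=Q_b(x_b)=1$. Put
\[
g_b(z)=b^{-3}\big(Q_b(1,bz)-Q_b(1,-b)\big).
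\]
Then $g_b(-1)=0$ and
\[
\re g_b(z)\leq b^{-3}\big((1+b^3|z|^3)^{N/3}-(1+b^3)^{N/3}\big)\longrightarrow\tfrac N3(|z|^3-1),
\]
locally uniformly in $z$. By the Borel-Carath\'eodory inequality, a subsequence of $(g_b)$ converges to a polynomial $g$. For $k\geq1$, the coefficient of $z^k$ in $g_b$ is $b^{k-3}$ times the corresponding coefficient of $Q_b$. Hence $g(z)=\frac N3(z^3+c_2z^2+c_1z+c_0)$.

On the three rays where $z^3\geq0$ we get $\re(c_2z^2+c_1z+c_0)\leq-1$. Thus $\re(c_2\omega^2)\leq0$ for the three cube roots of unity $\omega$. These three numbers add up to zero, so $c_2=0$. In the same way $c_1=0$, and then $\re c_0\leq-1$. It follows that $\re g(-1)\leq-2N/3$, which contradicts $g(-1)=0$. \qed

\end{document}
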